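\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-ups for the half Laplacian: a short proof]
{Growth Rate and Classification of Blow-ups for the Half Laplacian
Nonlinear Heat Equation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study blow-up for the equation
\[
u_t+(-\Delta)^{\frac12}u=|u|^{p-1}u\quad\text{in }\R^n\times(-T,0).
\]
A theorem of Deng, Sire, Wei and Wu states that, under a decay condition on the
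gradient, blow-up is of type I and asymptotically self-similar when $n\le4$ and $p$
lies below a numerically evaluated exponent $p_*(n)$. We derive this from one energy
identity for the harmonic extension, without numerical computation, elliptic
Liouville theorems or blow-up limits. The argument gives the type I bound in every
dimension for all $(n-1)p<n+1$, with no condition on sign or decay. It gives the
classification for $p<7,\ 2,\ \frac{55}{41},\ \frac{21}{19}$ in dimensions $1,2,3,4$.
These four exponents exceed $p_*(n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The description of blow-up by weighted energies goes back to the work of Giga and
Kohn on
\[
u_t-\Delta u=|u|^{p-1}u,\qquad p>1,\quad (n-2)p<n+2 .
\]
Place the blow-up time at $t=0$ and set
\[
\beta=\frac1{p-1},\qquad \kappa=\beta^\beta .
\]
Blow-up is of type I when $(-t)^\beta\|u(\cdot,t)\|_\infty$ stays bounded, and of
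type II otherwise. In \cite{GK1} it is shown that, for a type I solution,
$(-t)^\beta u$ tends to $0$ or $\pm\kappa$ in backward parabolas. Type II blow-up was
ruled out in \cite{GK2} for nonnegative solutions, and for all solutions in a smaller
range of $p$. Giga, Matsui and Sasayama \cite{GMS} reached all subcritical $p$ by a
bootstrap argument, which has recently been extended to non-convex domains \cite{MTZ}.

This paper concerns the nonlocal equation
\begin{equation}\label{eq}
u_t+\Lambda u=|u|^{p-1}u\quad\text{in }\R^n\times(-T,0),
\qquad \Lambda=(-\Delta)^{\frac12},
\end{equation}
with $p>1$ and $0<T\le\infty$. A \emph{solution} is a distributional solution that is
bounded on $\R^n\times[t'',t']$ whenever $-T<t''<t'<0$. Such solutions are classical
by Proposition \ref{reg}. The kernel of $e^{-\Lambda}$ is $c_n\rho$, where
\[
\rho(y)=(1+|y|^2)^{-\frac{n+1}2},\qquad
c_n=\Big(\int\rho\,dy\Big)^{-1}=\pi^{-\frac{n+1}2}\,\Gamma\Big(\frac{n+1}2\Big).
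\]

The Giga--Kohn theory was carried over to \eqref{eq} by Deng, Sire, Wei and Wu
\cite{DSWW}. Their range is $n\le4$ and $1<p<p_*(n)$, where
\begin{equation}\label{pstar}
p_*(n)=\frac{n+1-c_nM_n/4}{n-1+c_nM_n/4},\qquad M_n=\sup f_1+\sup f_2,
\end{equation}
and
\begin{align*}
f_1(y)&=\frac1{\rho(y)}\int_{|y'|<|y|}
\frac{(\rho(y')-\rho(y))^2}{\rho(y')\,|y'-y|^{n+1}}\,dy',\\
f_2(y)&=\frac1{\rho(y)^2}\int_{|y'|\ge|y|}
\frac{(\rho(y')-\rho(y))^2}{|y'-y|^{n+1}}\,dy'.
\end{align*}
Except for self-similar solutions, they assume that $\nabla u$ decays at infinity.
Their type I bound also requires $u\ge0$ or $p<1+\frac2n$. For the different operator
$(\partial_t-\Delta)^s$, related results were obtained in \cite{SWWY,GOX}.

We work with the exponents
\begin{equation}\label{pbar}
\bar p(n)=\frac{n+\sigma_n}{n-\sigma_n},\qquad
(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=\Big(\frac34,\frac23,\frac7{16},\frac15\Big),
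\end{equation}
that is, $\bar p(n)=7,\ 2,\ \frac{55}{41},\ \frac{21}{19}$ for $n=1,2,3,4$.

\begin{remark}\label{rem}
We check by hand in the Appendix that $p_*(n)<\bar p(n)$ for $n\le4$. For comparison,
the numerical values in \cite{DSWW} give $p_*(n)\approx4.21,\ 1.60,\ 1.21,\ 1.06$.
The theorems below therefore contain Theorems 1.2--1.5 and 1.7 of \cite{DSWW},
including the endpoint $p=p_*(n)$ allowed in the first of them.
\end{remark}

\subsection*{Main results}
We begin with self-similar solutions, namely those of the form
$u(x,t)=(-t)^{-\beta}w(x/(-t))$.

\begin{theorem}\label{selfsim}
Assume $n\le4$ and $1<p<\bar p(n)$. A self-similar solution of \eqref{eq} with
bounded profile $w$ is either $0$ or $\pm\kappa(-t)^{-\beta}$.
\end{theorem}

The next two theorems concern solutions obeying the type I bound
\begin{equation}\label{typeI}
\sup_{\R^n\times(-T,0)}(-t)^\beta|u(x,t)|<\infty .
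\end{equation}

\begin{theorem}\label{asym}
Assume $n\le4$ and $1<p<\bar p(n)$, and let $u$ solve \eqref{eq} and satisfy
\eqref{typeI}. There is a constant $w_\infty\in\{0,\kappa,-\kappa\}$ such that
\begin{equation}\label{limit}
\lim_{t\to0}\,(-t)^\beta u\big((-t)y,t\big)=w_\infty
\quad\text{uniformly for bounded }y .
\end{equation}
\end{theorem}

In terms of the rescaled solutions
$u_\lambda(x,t)=\lambda^\beta u(\lambda x,\lambda t)$, this says that
$(-t)^\beta u_\lambda(x,t)\to w_\infty$ as $\lambda\to0$, uniformly for
$|x|\le c(-t)$ and bounded $t$.

\begin{theorem}\label{ancient}
Assume $n\le4$ and $1<p<\bar p(n)$, and let $u$ solve \eqref{eq} and satisfy
\eqref{typeI} with $T=\infty$. If $\limsup_{t\to0}(-t)^\beta|u(0,t)|>0$, then
$u\equiv\pm\kappa(-t)^{-\beta}$.
\end{theorem}

The main theorem says that \eqref{typeI} holds automatically.

\begin{theorem}\label{main}
Let $n\ge1$, $p>1$, $(n-1)p<n+1$ and $T<\infty$. Every solution of \eqref{eq} that is
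bounded on $\R^n\times(-T,t']$ for each $t'<0$ satisfies \eqref{typeI}. If moreover
$n\le4$ and $p<\bar p(n)$, it also satisfies \eqref{limit}.
\end{theorem}

\begin{theorem}\label{cauchy}
Let $p>1$, $(n-1)p<n+1$ and $u_0\in L^\infty(\R^n)$. Suppose that the $L^\infty$
solution of $u_t+\Lambda u=|u|^{p-1}u$, $u(\cdot,0)=u_0$, has a finite maximal
existence time $T$. Then the blow-up is of type I. If $n\le4$ and $p<\bar p(n)$, then
for each $x\in\R^n$
\[
\lim_{t\to T}(T-t)^\beta u\big(x+(T-t)y,t\big)\in\{0,\kappa,-\kappa\},
\]
uniformly for bounded $y$.
\end{theorem}

We do not claim that $\bar p(n)$ is optimal, and we leave the classification open for
$n\ge5$ and for $p\ge\bar p(n)$.

\medskip
\noindent\textbf{Main difficulties and ideas.}
In similarity variables the linear part of \eqref{eq} is not symmetric in
$L^2(\rho\,dy)$. The derivative of the energy therefore contains a commutator term
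with no sign. In \cite{DSWW} this term is a singular double integral, and its
estimate produces $M_n$. We use three observations.

\emph{The commutator is local for the harmonic extension.} With the weight $\Phi$ of
Section \ref{sec2}, Green's formula turns the derivative of the energy into the
integral of an explicit quadratic form. Monotonicity then follows by completing two
squares. The same inequality classifies self-similar solutions, so no separate
Pohozaev identity is needed.

\emph{The growth rate does not require monotonicity.} If the weight is spread out by a
large factor $1/\eps$, the commutator is absorbed for every subcritical $p$. The price
is an $L^2$ error, which the superlinear term controls.

\emph{Two scales replace the blow-up argument.} The energy bound holds on cylinders of
all sizes. On the largest one it shows that $u$ hardly changes in time near a type II
maximum. On an intermediate one it shows that $u$ is small there at some earlier time.
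These two facts are incompatible.

Thus the type I bound uses only Section \ref{sec2}, Proposition \ref{identity} and
Section \ref{sec5}. The only nonclassical result we quote is the linear regularity
theory of \cite{FR}.

Several ingredients come from earlier work. The multiplier in Proposition
\ref{identity} is the one obtained in \cite{DSWW} by combining three identities. For
the extension method see \cite{CS}. The lower bound on the energy by finite time
blow-up, and the smallness of $u_t$ at the scale of a type II singularity, are ideas
of \cite{GK2}. Varying the centre of the similarity variables to obtain bounds at all
scales is familiar for the classical equation \cite{Q,S}. Energies that are only
almost monotone are also in use there; see for instance \cite{MTZ}.

No result of \cite{DSWW} is used below. In particular we avoid the Cauchy--Schwarz
step in the proof of \cite[Proposition 3.1]{DSWW}. That step bounds the square of a
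sum of two integrals by the sum of their squares, and we could not justify it as
written. By Remark \ref{rem}, the theorems stated there hold nonetheless.

\section{Preliminaries: regularity and some integral identities}\label{sec2}

We write
\[
N=n+1,\qquad \gamma=\frac{p-1}{p+1},\qquad \theta=\frac1{p+1}=\frac{1-\gamma}2 .
\]
The condition $(n-1)p<n+1$ means $n\gamma<1$, and $p<\bar p(n)$ means
$n\gamma<\sigma_n$. Unless stated otherwise, $c,C>0$ depend only on $n$ and $p$.

\begin{proposition}\label{reg}
Let $u$ solve $u_t+\Lambda u=|u|^{p-1}u$ in $\R^n\times(-1,0]$ with $|u|\le M$, and let
$\alpha=\min\{\frac12,p-1\}$. On $\R^n\times[-\frac12,0]$, the functions $u$, $u_t$,
$\nabla u$ are bounded, Lipschitz in $(x,t)$ and $C^{1,\alpha}$ in $x$, with bounds
depending only on $n,p,M$.
\end{proposition}

\begin{proof}
Let $h_t+\Lambda h=g$ in a strip $S=\R^n\times(a,0)$, and let $S'=\R^n\times(a',0)$ with
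$a<a'<0$. Theorems 1.3 and 1.1 of \cite{FR}, applied on balls with arbitrary centres,
give
\begin{align*}
\|h\|_{C^\alpha(S')}&\le C\big(\|h\|_{L^\infty(S)}+\|g\|_{L^\infty(S)}\big),\\
\|h\|_{C_x^{1+\alpha}(S')}+\|h\|_{C_t^{1+\alpha}(S')}
&\le C\big(\|h\|_{C^\alpha(S)}+\|g\|_{C^\alpha(S)}\big),
\end{align*}
with $C=C(n,\alpha,a,a')$. Applied in turn to $u$, these show that $u$ is Lipschitz on
a smaller strip. The difference quotients of $u$ in $x_i$ or $t$ are then bounded.
They solve $h_t+\Lambda h=bh$ with $b$ bounded in $C^\alpha$. Apply both estimates to
them and pass to the limit.
\end{proof}

Given $x_0\in\R^n$, $-T<t_0\le0$ and $0<\eps\le1$, define
\begin{equation}\label{sim}
w(y,s)=\tau^\beta u\big(x_0+\tau y/\eps,\ t_0-\tau\big),\qquad \tau=e^{-s}.
\end{equation}
Put $D=\partial_s+y\cdot\nabla$ and $v=Dw$. Then
\begin{equation}\label{weq}
v+\beta w+\eps\Lambda w=|w|^{p-1}w,\qquad v=\tau^{\beta+1}u_t-\beta w .
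\end{equation}
The second formula shows that $v$ is bounded in $y$, although $w_s$ need not be. We
never separate $w_s$ from $y\cdot\nabla w$, and for this reason we need no decay of
$\nabla u$.

Let $\HH=\{X=(y,z):y\in\R^n,\ z>0\}\subset\R^N$, and let $\e$ be the unit vector in
the $z$ direction. Integrals in $dy$ are over $\R^n$, and integrals in $dX$ are over
$\HH$. Set
\[
Z=1+z,\qquad Q=X+\e=(y,Z),\qquad r=|Q|,\qquad \Phi=r^{-N}.
\]
Then $r\ge Z\ge1$ and
\[
\Phi|_{z=0}=\rho,\qquad \nabla\Phi=-N\Phi Q/r^2,\qquad
\Delta\Phi=2N\Phi/r^2,\qquad \Delta(Z\Phi)=0 .
\]
We also use
\[
m=\dv(y\rho),\qquad \ell=m+\dv(ym),\qquad
\Psi=-\partial_z(Z\Phi)=\big(NZ^2/r^2-1\big)\Phi .
\]
The function $\Psi$ is harmonic and equals $m$ on $\{z=0\}$. It is homogeneous of
degree $-N$ in $Q$, so Euler's relation gives $-\Psi_z=Nm+y\cdot\nabla m=\ell$ on
$\{z=0\}$. Note that $|m|+|\ell|\le C\rho$ and $\int m\,dy=0$.

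Let $W$ and $V$ be the bounded harmonic extensions of $w$ and $v$ to $\HH$, so that
$-W_z=\Lambda w$ on $\{z=0\}$. By Proposition \ref{reg} and the Poisson formula, $W$
and $V$ are $C^1$ in $X$ up to the boundary, and
\begin{equation}\label{decay}
|W|+|V|+Z\big(|\nabla W|+|\nabla V|\big)\le C_u
\end{equation}
locally uniformly in $s$. On $\HH$ we let $D=\partial_s+X\cdot\nabla$. Harmonic
extension commutes with dilations, so
\begin{equation}\label{comm}
V=DW,\qquad \nabla V=D\nabla W+\nabla W .
\end{equation}

Two rules justify all the computations below. Both use the integrability of
$r^{-N}Z^{-2}$ on $\HH$. First, suppose that
$|\phi|+|X\cdot\nabla\phi|\le Cr^{-N}$ and that $Z^2(|h|+|Dh|)$ is bounded, locally
uniformly in $s$. Substituting $X=e^sX'$ and differentiating under the integral sign,
we get
\begin{equation}\label{transport}
\frac d{ds}\int\phi h\,dX=\int\big(\phi\,Dh+\dv(X\phi)\,h\big)\,dX .
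\end{equation}
The same rule holds on $\R^n$, with $y$ in place of $X$. Second, by \eqref{decay},
each vector field to which we apply the divergence theorem is $O(r^{-N})$ and has
integrable divergence. Its flux through a half-sphere of radius $R$ is $O(1/R)$, so no
term arises at infinity.

\begin{lemma}\label{green}
We have
\begin{align}
\int\rho v^2\,dy&=\int\Phi\Big(2z|\nabla V|^2+\frac{2N}{r^2}V^2\Big)dX,\label{g1}\\
\int mw\Lambda w\,dy&=\int\Psi|\nabla W|^2\,dX+\frac12\int\ell w^2\,dy,\label{g2}\\
\Big|\int\rho w\Lambda w\,dy&-\int\Phi|\nabla W|^2\,dX\Big|\le C\int\rho w^2\,dy.
\label{g3}
\end{align}
\end{lemma}

\begin{proof}
The divergence theorem for $K\nabla(W^2)-W^2\nabla K$ reads
\[
\int\big(2K|\nabla W|^2-W^2\Delta K\big)dX=\int\big(2Kw\Lambda w+K_zw^2\big)dy .
\]
The choice $K=z\Phi=Z\Phi-\Phi$ gives \eqref{g1} with $(w,W)$ in place of $(v,V)$, and
the same computation applies to $V$. The choice $K=\Psi$ gives \eqref{g2}. The choice
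$K=\Phi$ gives \eqref{g3}, because $|\Phi_z|\le N\Phi$ and
$0\le\int W^2\Delta\Phi\,dX\le\int\rho w^2\,dy$ by \eqref{g1} for $w$.
\end{proof}

\section{Monotonicity formula and proof of Theorem \ref{selfsim}}\label{sec3}

Define the following functions of $s$:
\[
I=\int\rho w^2\,dy,\quad J=\int\rho v^2\,dy,\quad Y=\int\rho|w|^{p+1}\,dy,\quad
A=\eps\int\Phi|\nabla W|^2\,dX .
\]
The energy is
\begin{equation}\label{energy}
E=\frac12A+\frac12\int(\beta\rho+\theta m)w^2\,dy-\theta Y .
\end{equation}

\begin{proposition}\label{identity}
For all $n\ge1$, $p>1$ and $0<\eps\le1$,
\begin{equation}\label{id}
-E'=J+\eps\int\Big(V\nabla\Phi\cdot\nabla W+\frac12\Pi\Phi|\nabla W|^2\Big)dX
-\frac{\theta(1-\eps)}2\int\ell w^2\,dy,
\end{equation}
where
\begin{equation}\label{Pi}
\Pi=1+\gamma\Big(1-\frac{Z^2}{r^2}\Big)-n\gamma\frac{Z^2}{r^2}+N\frac{zZ}{r^2}
\ \ge\ 1-n\gamma .
\end{equation}
Consequently,
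\begin{equation}\label{crude}
-E'\ge\frac12J+\Big(\frac{1-n\gamma}2-\frac{\eps N}4\Big)A-C(1-\eps)I .
\end{equation}
\end{proposition}

\begin{proof}
Multiply the first equation in \eqref{weq} by $\rho v+\theta mw$ and integrate. By
\eqref{transport}, the right-hand side gives $\theta Y'$. By \eqref{transport} and the
relation $\beta(1-2\theta)=\theta$,
\[
\int(v+\beta w)(\rho v+\theta mw)\,dy
=J+\frac12\frac d{ds}\int(\beta\rho+\theta m)w^2\,dy-\frac\theta2\int\ell w^2\,dy .
\]
The term $\eps\theta\int mw\Lambda w\,dy$ is given by \eqref{g2}. For the remaining
term we use the divergence theorem, \eqref{comm}, \eqref{transport} and
$\dv(X\Phi)=NZ\Phi/r^2$:
\begin{align*}
\int\rho v\Lambda w\,dy&=\int\nabla(\Phi V)\cdot\nabla W\,dX\\
&=\frac12\frac d{ds}\int\Phi|\nabla W|^2\,dX
+\int\Big[V\nabla\Phi\cdot\nabla W+\Big(1-\frac{NZ}{2r^2}\Big)\Phi|\nabla W|^2\Big]dX .
\end{align*}
Adding up gives \eqref{id}, since
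$\big(1-\frac{NZ}{2r^2}\big)\Phi+\theta\Psi=\frac12\Pi\Phi$. Finally,
\[
\eps|V\nabla\Phi\cdot\nabla W|\le\frac N{r^2}\Phi V^2+\frac{\eps^2N}4\Phi|\nabla W|^2,
\]
so \eqref{crude} follows from \eqref{g1}.
\end{proof}

For $\eps=1$ the last term of \eqref{id} vanishes. In low dimensions the remaining
terms have a sign.

\begin{proposition}\label{mono}
If $\eps=1$, $n\le4$ and $1<p<\bar p(n)$, then $-E'\ge c\,(J+A)$.
\end{proposition}

\begin{proof}
\emph{Step 1: adding a divergence.} For a constant $k$, let $G=Q\cdot\nabla W$ and
\[
\mathbf a=(1-kz)\nabla W+k\,(G\e-W_zQ).
\]
The vector $G\e-W_zQ=(-W_zy,\ y\cdot\nabla_yW)$ is orthogonal to $\nabla W$ and has
length at most $|y||\nabla W|$. Hence
\begin{equation}\label{abound}
|\mathbf a|^2\le\big((1-kz)^2+k^2|y|^2\big)|\nabla W|^2 .
\end{equation}
Using $\Delta W=0$, we compute
\[
\dv\mathbf a=-kNW_z,\quad \e\cdot\mathbf a=kG+(1-k-2kz)W_z,\quad
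Q\cdot\mathbf a=(1+k)G-kr^2W_z .
\]
The function $g=z\Phi/r^2$ has gradient $\Phi r^{-2}\big(\e-(N+2)zQ/r^2\big)$.
Therefore
\[
\nabla\Phi\cdot\nabla W+\dv(g\mathbf a)=-\frac\Phi{r^2}\,\mathbf b\cdot\nabla W,
\]
where
\[
\mathbf b=\Big(N-k+(1+k)(N+2)\frac z{r^2}\Big)Q-(1-k)\e .
\]
Since $g$ vanishes on $\{z=0\}$, we have $\int\dv(gV\mathbf a)\,dX=0$. Add this to
\eqref{id} and express $J$ by \eqref{g1}:
\[
-E'=\int\Phi\Big[2z|\nabla V|^2+\frac z{r^2}\,\mathbf a\cdot\nabla V
+\frac{2NV^2-V\,\mathbf b\cdot\nabla W}{r^2}+\frac12\Pi|\nabla W|^2\Big]dX .
\]
Completing the squares in $\nabla V$ and in $V$, and using \eqref{abound}, we obtain
\begin{equation}\label{sq}
-E'\ge\frac12\int(\Pi-\Theta)\Phi|\nabla W|^2\,dX,\quad
\Theta=\frac{|\mathbf b|^2}{4Nr^2}+\frac{z\big((1-kz)^2+k^2|y|^2\big)}{4r^4}.
\end{equation}

\emph{Step 2: an elementary inequality.} We claim that, for a suitable $k$,
\begin{equation}\label{claim}
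\mathcal R:=r^2-\sigma_nZ^2+NzZ-r^2\Theta\ge0 .
\end{equation}
To expand $\Theta$, use $Q\cdot\e=1+z$ and $|y|^2=r^2-(1+z)^2$.

For $n\le3$ take $k=0$. Then
\[
r^2\Theta=\frac N4r^2-\frac{2N-1}{4N}+\frac{N+1}2z
+\frac1{r^2}\Big(\frac{N+2}4z^2-\frac{N+4}{4N}z\Big).
\]
Since $N\le4$ and $r\ge Z\ge1$,
\begin{align*}
\mathcal R&\ge\Big(1-\frac N4-\sigma_n\Big)Z^2+NzZ+\frac{2N-1}{4N}
-\frac{N+1}2z-\frac{N+2}4z^2\\
&=\Big(1-\frac{n^2}{4N}-\sigma_n\Big)+\Big(\frac32-2\sigma_n\Big)z
+\Big(\frac{N+1}2-\sigma_n\Big)z^2 .
\end{align*}
All three coefficients are nonnegative by \eqref{pbar}.

For $n=4$ take $k=3/5$. The decimals that follow are exact. We find
\begin{align*}
r^2\Theta&=0.968\,r^2-0.168+4.842\,z+r^{-2}\big(5.344\,z^2-0.288\,z\big),\\
r^2\mathcal R&=r^2\big(0.032(r^2-1)-0.242\,z+4.8\,z^2\big)+0.288\,z-5.344\,z^2 .
\end{align*}
For fixed $z$ and $r^2\ge(1+z)^2$, the derivative of the last expression with respect
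to $r^2$ is at least $0.032-0.114\,z+4.8\,z^2$. Its value at $r^2=(1+z)^2$ is
\[
z\big(0.11-0.868\,z+9.486\,z^2\big)+4.832\,z^4 .
\]
Both quadratics have negative discriminant, and \eqref{claim} follows.

\emph{Step 3: conclusion.} By \eqref{Pi} and \eqref{claim},
\[
\Pi-\Theta\ge\gamma\Big(1-\frac{Z^2}{r^2}\Big)+(\sigma_n-n\gamma)\frac{Z^2}{r^2}
\ge\min\{\gamma,\ \sigma_n-n\gamma\}>0 .
\]
So \eqref{sq} gives $-E'\ge cA$. Adding a small multiple of \eqref{crude} gives the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfsim}]
Take $x_0=0$, $t_0=0$ and $\eps=1$ in \eqref{sim}. Then $w$ does not depend on $s$, so
$E'=0$. By Proposition \ref{mono}, $A=0$ and $w$ is constant. Equation \eqref{weq}
becomes $\beta w=|w|^{p-1}w$, whose roots are $0$ and $\pm\kappa$.
\end{proof}

\section{Proof of Theorems \ref{asym} and \ref{ancient}}\label{sec4}

In this section $x_0=0$, $t_0=0$ and $\eps=1$, so \eqref{typeI} says that $w$ is
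bounded.

\begin{proposition}\label{conv}
Let $n\le4$ and $1<p<\bar p(n)$, and let $w$ be bounded on $\R^n\times(s_0,\infty)$.
As $s\to\infty$, $w(\cdot,s)$ converges locally uniformly to a constant
$w_\infty\in\{0,\pm\kappa\}$, and
\[
E(s)\to\frac\theta2\,w_\infty^2\int\rho\,dy .
\]
If $s_0=-\infty$, the same holds as $s\to-\infty$, with a constant $w_{-\infty}$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{reg} to the solutions $u_\lambda$ on the time interval
$(-2,-1]$, where they are bounded uniformly in $\lambda$. It follows that $w$,
$\nabla w$, $v$ and $\Lambda w=|w|^{p-1}w-\beta w-v$ are bounded for $s>s_0+1$. They
are also uniformly continuous in $(y,s)$ for $s>s_0+1$ and $y$ in any bounded set. The
same is true, for bounded $X\in\overline\HH$, of
\[
\nabla W(y,z,s)=c_n\int\rho(y')\,(\nabla w,-\Lambda w)(y-zy',s)\,dy' .
\]
Moreover \eqref{decay} holds uniformly for $s>s_0+1$, so $E$ is bounded there.
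Proposition \ref{mono} gives
\[
\int_{s_0+1}^\infty(J+A)\,ds<\infty .
\]
By uniform continuity, $v\to0$ locally uniformly in $\R^n$ and $\nabla W\to0$ locally
uniformly in $\overline\HH$, as $s\to\infty$. In particular $\nabla w\to0$ and
$\Lambda w\to0$, and hence $|w|^{p-1}w-\beta w\to0$.

The set of limit points of $w(0,s)$ is therefore a connected subset of
$\{0,\pm\kappa\}$, so it is a single point $w_\infty$. Since $\nabla w\to0$, we have
$w\to w_\infty$ locally uniformly. By dominated convergence and $\int m\,dy=0$,
\[
E(s)\to\Big(\frac\beta2w_\infty^2-\theta|w_\infty|^{p+1}\Big)\int\rho\,dy
=\frac\theta2\,w_\infty^2\int\rho\,dy .
\]
The argument for $s\to-\infty$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
This is Proposition \ref{conv} in the variables $(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ancient}]
The hypothesis gives $|w_\infty|=\kappa\ge|w_{-\infty}|$, so
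$E(+\infty)\ge E(-\infty)$. By Proposition \ref{mono}, $E$ is constant and
$J=A\equiv0$. Hence $w\equiv w_\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}: growth rate estimate for all subcritical $p$}
\label{sec5}

In this section $n\ge1$ is arbitrary and $n\gamma<1$. We fix $\eps=(1-n\gamma)/N$, so
that \eqref{crude} becomes
\begin{equation}\label{almost}
-E'\ge c\,(J+A)-CI .
\end{equation}

\begin{proposition}\label{bound}
Let $w$ be given by \eqref{sim} for $s\ge s_0$. Then
\[
\int_s^{s+1}(I+J+Y)\,ds'\le C_0\qquad\text{for all }s\ge s_0,
\]
where $C_0$ depends only on $n$, $p$ and an upper bound for $E(s_0)$.
\end{proposition}

\begin{proof}
Multiply \eqref{weq} by $\rho w$ and use \eqref{g3}. Together with \eqref{energy} and
H\"older's inequality, this gives
\begin{equation}\label{three}
|Y-A|\le\sqrt{IJ}+CI,\qquad \Big|E-\frac12A+\theta Y\Big|\le CI,\qquad
I\le CY^{1-\gamma}.
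\end{equation}
The first inequality implies $Y\le A+J+CI$. Insert this in \eqref{almost}, and absorb
$I$ by the third inequality:
\begin{equation}\label{diss}
-E'\ge c\,(J+A+Y)-C .
\end{equation}
Since $|E|\le C(A+Y+1)$, we get $E'\le-c|E|+C$. Hence $E\le\max\{E(s_0),C\}$.

For a lower bound, consider a time at which $E\le-C_1$, where $C_1=C_1(n,p)$ is large.
The second and third inequalities in \eqref{three} give $Y\ge c|E|$ and
$A\le(1-\gamma)Y+CI$. The first then gives $\gamma Y\le\sqrt{IJ}+CI$. As $Y$ is large
and $I\le CY^{1-\gamma}$, it follows that $J\ge cY^{1+\gamma}$. By \eqref{diss},
\[
(-E)'\ge c\,(-E)^{1+\gamma}\qquad\text{whenever }E\le-C_1 .
\]
If $E$ ever reached $-C_1$, it would tend to $-\infty$ at a finite $s$. This is
impossible, because $w$ exists for all $s\ge s_0$. So $E$ is bounded on both sides,
and it remains to integrate \eqref{diss} and use $I\le C(Y+1)$.
\end{proof}

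\begin{proof}[Proof of Theorem \ref{main}]
Here constants may also depend on $T$ and on $\sup|u|$ over $\R^n\times(-T,-T/4]$. Put
\[
\mu=2\beta+1-n=\frac{1-n\gamma}\gamma>0 .
\]

\emph{Step 1: a bound at every scale.} We claim that, for $x_0\in\R^n$,
$-T/4\le t_1<0$ and $0<R\le|t_1|$,
\begin{equation}\label{morrey}
\int_{t_1-R}^{t_1}\int_{B_R(x_0)}\Big(u_t^2+\frac1R|u|^{p+1}\Big)dx\,dt\le CR^{-\mu}.
\end{equation}
Use \eqref{sim} with $t_0=t_1+R\le0$, and let $s_0$ correspond to $t=-T/2$. Then
$e^{-s_0}\in[T/4,T/2]$. By Proposition \ref{reg}, $E(s_0)\le C$ independently of
$x_0$, $t_1$ and $R$. The cylinder in \eqref{morrey} lies in the region $s\ge s_0$,
$R\le\tau\le2R$, $|y|\le1$. There $\rho\ge c$, and
\[
dx\,dt=\eps^{-n}\tau^{n+1}dy\,ds,\quad u_t^2=\tau^{-2\beta-2}(v+\beta w)^2,\quad
|u|^{p+1}=\tau^{-2\beta-1}|w|^{p+1}.
\]
So \eqref{morrey} follows from Proposition \ref{bound}.

\emph{Step 2: comparison of two scales.} Suppose that $-T/4\le t_1<0$, that
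$M=|u(x_0,t_1)|>0$, and that $|u|\le2M$ on $\R^n\times(-T,t_1]$. We claim that
\begin{equation}\label{L}
L:=|t_1|\,M^{p-1}\le C .
\end{equation}
We may assume $L\ge1$. With $\lambda=M^{1-p}$, let
\[
\tilde u(x,t)=\lambda^\beta u(x_0+\lambda x,\ t_1+\lambda t).
\]
Then $|\tilde u|\le2$ on $\R^n\times[-L,0]$ and $|\tilde u(0,0)|=1$. By Proposition
\ref{reg}, $\|\tilde u(\cdot,0)\|_{L^2(B_1)}\ge c_0$ for some $c_0=c_0(n,p)>0$.
Estimate \eqref{morrey} is scale invariant, so
\begin{equation}\label{morrey2}
\int_{-R}^0\int_{B_R}\Big(\tilde u_t^2+\frac1R|\tilde u|^{p+1}\Big)dx\,dt\le CR^{-\mu}
\qquad\text{for }1\le R\le L .
\end{equation}
For such an $R$, there is thus a time $t'\in[-R,0]$ with
$\int_{B_1}|\tilde u(x,t')|^{p+1}dx\le CR^{-\mu}$. By \eqref{morrey2} at the largest
scale $L$,
\[
\|\tilde u(\cdot,0)-\tilde u(\cdot,t')\|_{L^2(B_1)}^2
\le R\int_{-L}^0\int_{B_L}\tilde u_t^2\,dx\,dt\le CRL^{-\mu}.
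\]
Consequently
\[
c_0\le CR^{-\mu/(p+1)}+C\big(RL^{-\mu}\big)^{1/2}\qquad\text{for all }1\le R\le L .
\]
Fix $R_0\ge1$ for which the first term on the right is at most $c_0/2$. Then either
$L<R_0$ or $L^\mu\le CR_0$. This proves \eqref{L}.

\emph{Step 3: conclusion.} Let $t\in(-T,0)$, and let $S$ be the supremum of $|u|$ over
$\R^n\times(-T,t]$. If $S>0$, choose $(x_0,t_1)$ in this set with
$|u(x_0,t_1)|\ge S/2$. If $t_1<-T/4$, then $S\le C$. Otherwise Step 2 applies and gives
$|t|S^{p-1}\le|t_1|S^{p-1}\le C$. In both cases $|t|^\beta S\le C$, which is
\eqref{typeI}.

If $n\le4$ and $p<\bar p(n)$, then \eqref{limit} follows from Theorem \ref{asym}.
\end{proof}

\section{Proof of Theorem \ref{cauchy}}

The solution is bounded on $\R^n\times(0,T']$ for each $T'<T$. Apply Theorem
\ref{main} to $u(x+\cdot\,,T+\cdot)$, which solves \eqref{eq} on
$\R^n\times(-T,0)$.\qed

\section{Appendix: comparison of $p_*(n)$ and $\bar p(n)$}

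By \eqref{pstar} and \eqref{pbar}, the inequality $p_*(n)<\bar p(n)$ amounts to
$1-c_nM_n/4<\sigma_n$. We only need a lower bound for $M_n$.

As $|y|\to\infty$, the integrand defining $f_1(y)$, including the factor $1/\rho(y)$,
converges pointwise to $\rho(y')$. Fatou's lemma gives
$c_n\sup f_1\ge c_n\int\rho\,dy=1$. Hence
\[
1-\frac{c_nM_n}4\le\frac{3-c_nf_2(0)}4 .
\]
An integration by parts gives, for $j>0$,
\[
h(j):=\int_0^\infty\frac{1-(1+\xi^2)^{-j}}{\xi^2}\,d\xi
=2j\int_0^\infty\frac{d\xi}{(1+\xi^2)^{j+1}}
=\frac{\sqrt\pi\,\Gamma(j+\frac12)}{\Gamma(j)} .
\]
Since $(1-\rho)^2=2(1-\rho)-(1-\rho^2)$, polar coordinates yield
\[
c_nf_2(0)=c_n|\mathbb S^{n-1}|\big(2h(N/2)-h(N)\big)
=2n-\frac{2\,\Gamma(\frac N2)\,\Gamma(N+\frac12)}{\Gamma(\frac n2)\,\Gamma(N)} .
\]
The resulting values are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
c_nf_2(0)&\frac12&4-\frac{15\pi}{16}&\frac{13}8&8-\frac{945\pi}{512}\\
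\frac14\big(3-c_nf_2(0)\big)&\frac58&<\frac12&\frac{11}{32}&<\frac15\\
\sigma_n&\frac34&\frac23&\frac7{16}&\frac15
\end{array}
\]
For $n=4$ we used $945\pi<945\cdot3.1416<2969.6=5.8\cdot512$. Therefore
$p_*(n)<\bar p(n)$ for $n=1,2,3,4$.

\end{document}
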